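\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\dist}{\mathbf{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Distance Oracles with Stretch Exactly $2k-1$\\ and a Nearly Optimal Number of Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every weighted undirected graph has a distance oracle with stretch $2k-1$, constant query time and $O(n^{1+1/k})$ words [Chechik, STOC '14, STOC '15]. This is a factor of $\log n$ above the lower bound of $\Omega(n^{1+1/k})$ bits that follows from the girth conjecture.

We reduce the size without changing the stretch. For every fixed $k\ge2$ and polynomially bounded integer weights, $O(n^{1+1/k}\log\log n)$ bits suffice for constant query time. The factor $\log\log n$ cannot in general be removed: stretch $3$ requires $\Omega(n^{3/2}(\log\log n)^{1/4})$ bits, unconditionally. For unweighted graphs it can be removed, and we obtain $O(n^{1+1/k})$ bits with $O(\log^*n)$ query time. Finally, for $k\le\sqrt{\log n/\log\log n}$ we obtain $O(n^{1+1/k}/k)$ words with a query time that is a universal constant.
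\end{abstract}

\section{Introduction}

A distance oracle replaces the distance matrix of an $n$-node graph by a smaller structure that can still be queried quickly. Its stretch is $\alpha$ if, for all nodes $s$ and $t$, its answer lies between $\dist(s,t)$ and $\alpha\cdot\dist(s,t)$. We ask how small an oracle with stretch $2k-1$ can be.

Thorup and Zwick \cite{TZ} obtained stretch $2k-1$ with $O(kn^{1+1/k})$ words and $O(k)$ query time. They also proved that, under the girth conjecture of Erd\H{o}s, any stretch below $2k+1$ requires $\Omega(n^{1+1/k})$ bits, even on unweighted graphs. The conjecture is known for $k=1,2,3,5$.

Mendel and Naor \cite{MN} reached constant query time and $O(n^{1+1/k})$ words, with stretch $O(k)$. Wulff-Nilsen \cite{WN} kept the stretch and size of \cite{TZ} and lowered the query time to $O(\log k)$. Chechik \cite{C14} lowered it to a universal constant, and then reduced the size to $O(n^{1+1/k})$ words \cite{C15}. Recent papers speed up the construction \cite{KR25}, or obtain a smaller stretch on sparse graphs with slower queries \cite{CLKR}. The best published size that we know of is still that of \cite{C15}, namely $O(n^{1+1/k}\log n)$ bits.

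For stretch $1+\epsilon$, the number of bits needed to encode a general metric was determined by Indyk and Wagner \cite{IW}. For fixed $k$ there are only $2^{O(n^{1+1/k})}$ graphs without a $2k$-cycle \cite{KW,MS}. Hence the greedy spanner of an unweighted graph has an encoding with $O(n^{1+1/k})$ bits. This counting argument provides no fast queries and does not handle weights.

We work on a word RAM with $\Theta(\log n)$-bit words. Graphs are undirected, and their weights are non-negative integers bounded by $n^{O(1)}$. Our oracles are correct on all pairs, and their size and query bounds hold in the worst case.

\begin{theorem}\label{thm:w}
For every $k\ge2$, every weighted graph has an oracle with stretch $2k-1$, query time $O(k)$ and $O(k^2n^{1+1/k}\log\log n)$ bits.
\end{theorem}

For fixed $k$, this improves the size in \cite{C14,C15} by a factor of $\log n/\log\log n$. When $k$ grows, we can keep the query time a universal constant and save a factor of $k$ over \cite{C15}.

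\begin{theorem}\label{thm:c}
For $2\le k\le\sqrt{\log n/\log\log n}$, every weighted graph has an oracle with stretch $2k-1$, query time $O(1)$ and $O(n^{1+1/k}/k)$ words.
\end{theorem}

On unweighted graphs we meet the girth bound up to a constant factor. Let $\log^{(\tau)}$ be the $\tau$-fold iterate of $x\mapsto\max\{1,\log x\}$.

\begin{theorem}\label{thm:u}
Fix $k\ge2$. For every $\tau\ge1$, every unweighted graph has an oracle with stretch $2k-1$, query time $O(\tau)$ and $O(n^{1+1/k}\log^{(\tau)}n)$ bits. In particular, $O(n^{1+1/k})$ bits suffice for query time $O(\log^*n)$.
\end{theorem}

One would like $O(n^{1+1/k})$ bits for weighted graphs too. This is impossible already for $k=2$.

\begin{theorem}\label{thm:l}
Any stretch $3$ oracle for graphs with weights in $\{1,\dots,n\}$ uses $\Omega(n^{3/2}(\log\log n)^{1/4})$ bits on some input, whatever its query time.
\end{theorem}

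Thus the optimal size for stretch $3$ is $n^{3/2}(\log\log n)^{\Theta(1)}$ bits with weights and $\Theta(n^{3/2})$ bits without them. We do not determine the exponent of $\log\log n$, whether such a factor is needed for $k\ge3$, or whether $\log^*n$ can be replaced by a constant. Our preprocessing takes expected polynomial time, and we do not match the construction time of \cite{C14}.

The idea behind the upper bounds is as follows. An entry $(w,t)$ of a Thorup--Zwick bunch is expensive because it comes from a large universe. We first run a hierarchy whose bunches are small enough to store in full. If it fails on a pair, then both endpoints are close to its sparse pivot sets. We may then replace $t$ by such a pivot $y$, and the entries $(w,y)$ are dense in their universe. This replacement uses up all of the allowed stretch, so the main difficulty is to store $\dist(w,y)$ in few bits without losing any more. Estimates through one pivot of each endpoint appear in many earlier oracles; see Kadria and Roditty \cite{KR26} for a general model.

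\subsection{Preliminaries}

Logarithms are binary, $n$ is sufficiently large, and $\lambda=n^{1/k}$. A query consists of distinct nodes $s,t$, and $d$ always denotes $\dist(s,t)$. Let $\Ball(v,r)$ be the set of nodes within distance $r$ of $v$.

With $O(n)$ words we can record the connected components and contract the edges of weight zero. After adding dummy nodes and heavy edges, we may assume that a weighted input has $n$ nodes, is connected and has positive weights. For an unweighted input we treat each component separately. Every estimate computed below is at least $d$, and a query returns the smallest estimate that it finds.

We use the following known structures.
\begin{itemize}
\item An $N$-point metric has an oracle with stretch $2k-1$, query time $O(1)$ and $O(kN^{1+1/k})$ words \cite{C14}, and also one with $O(N^{1+1/k})$ words \cite{C15}.
\item A set of $m$ elements from a universe of size $M=n^{O(1)}$ can be stored in $O(m\log(2+M/m))$ bits plus $O(1)$ words. Testing membership and finding the rank of a member take $O(1)$ time \cite{RRR}.
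\item A set of $O(\log n)$ word-sized integers can be stored in linear space with $O(1)$ time successor queries \cite{FW}.
\end{itemize}

\paragraph{Hierarchies.}
We recall the sampling of \cite{TZ}. A hierarchy on $S\subseteq V$ with \emph{rate} $\nu\ge1$ and \emph{height} $K$ is a chain $S=A_0\supseteq\dots\supseteq A_K$, where each node of $A_i$ is kept in $A_{i+1}$ independently with probability $1/\nu$. For $v\in V$, the pivot $p_i(v)$ is a nearest node of $A_i$, and $h_i(v)=\dist(v,p_i(v))$. If $A_i$ is empty, then $h_i(v)=\infty$ and everything involving $p_i$ is omitted. For $v\in S$ put
\[
B_i(v)=\{w\in A_i:\dist(v,w)<h_{i+1}(v)\}\quad(i<K),\qquad B_K(v)=A_K.
\]
For $i<K$, the nodes of $B_i(v)$ precede the first sampled node when $A_i$ is sorted by distance from $v$. So their expected number is at most $\nu$. Also, $\sum_i\nu^i|A_i|$ has expectation $(K+1)|S|$. By Markov's inequality, with probability at least $1/3$,
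\begin{equation}\label{eq:size}
|A_i|\le 3(K+1)|S|/\nu^i\ \text{ for all }i,\qquad \sum_{v\in S}\sum_{i<K}|B_i(v)|\le3K\nu|S|.
\end{equation}
We resample until (\ref{eq:size}) holds. The \emph{level} of a pair $s,t\in S$ is the least $i$ such that $p_i(s)\in B_i(t)$ or $p_i(t)\in B_i(s)$.

\begin{claim}[\cite{TZ}]\label{cl:tz}
If $i<K$ and $p_i(s)\notin B_i(t)$, then $h_{i+1}(t)\le h_i(s)+d$. Every pair has a level $i\le K$, and $h_j(s),h_j(t)\le jd$ for all $j\le i$.
\end{claim}
\begin{proof}
The hypothesis gives $h_{i+1}(t)\le\dist(t,p_i(s))\le h_i(s)+d$. The rest follows by induction from $h_0(s)=h_0(t)=0$.
\end{proof}

\paragraph{Rounded tables.}
Let $X,Y\subseteq V$ and $P\subseteq X\times Y$, and let $R$ be a set of integers. The \emph{table of $P$ rounded to $R$} stores, for each $(w,y)\in P$, the least element $R(w,y)$ of $R$ that is at least $\dist(w,y)$. Pairs with no such element are dropped. If $(w,y)$ is in the table, it gives the estimate
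\[
\dist(s,w)+R(w,y)+\dist(y,t)\ \ge\ d.
\]
A node stores, with each of its pivots, the distance to it and its position in $X$ or $Y$.

\begin{lemma}\label{lem:table}
Let $E>0$ be an upper bound on $|P|$. Apart from the representation of $R$, the table takes $O\big(E\log(2+|X||Y|/E)+E\log|R|\big)$ bits plus $O(1)$ words, and a lookup takes $O(1)$ time.
\end{lemma}
\begin{proof}
Store $P$ in the dictionary of \cite{RRR}. Store the positions in $R$ of the rounded values in an array indexed by rank. The bound follows because $m\log(2+M/m)$ increases with $m$.
\end{proof}

\section{Oracle for Weighted Graphs}

This section proves Theorem \ref{thm:w}. If $k>\sqrt{\log n/\log\log n}$, it follows from \cite{C15}. So assume otherwise. Then $\lambda\ge\log n$ and $\log^kn=n^{o(1)}$.

\subsection{The Stored Information}

Build two hierarchies of height $k-1$ on $V$. The first has rate $\lambda$. The second has rate $\mu=\lambda/\log n$, and its objects are marked with primes. Store all pivots of both, and the following three parts.

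\paragraph{Small bunches.}
Store $B'_i(v)$, with exact distances, for all $v$ and all $i\le k-2$.

\paragraph{Groups.}
The \emph{critical values} of $v$ are the finite numbers among $\lceil h_j(v)/j\rceil$ and $\lceil h'_j(v)/j\rceil$ for $1\le j\le k-1$. Sort the at most $2kn$ critical values of all nodes, with multiplicities. Let $L=\lfloor n/\log^kn\rfloor$, and let $\Theta$ consist of $0$ and every $L$-th value in the list.

A \emph{gap} is an open interval between consecutive elements of $\Theta$, or the open interval above the last one. The \emph{group} of a gap is the set of nodes with a critical value in it. A group has fewer than $L$ nodes, and a node is in at most $2k$ groups. For each group, store the stretch $2k-1$ oracle of \cite{C14} for the metric that $\dist$ induces on it. Each node keeps a sorted list of its groups, with its name in each.

\paragraph{Tables.}
For $0\le i\le k-1$ let
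\[
P_i=\{(w,p'_{k-1-i}(v)):v\in V,\ w\in B_i(v)\}\subseteq A_i\times A'_{k-1-i}.
\]
Add to $P_0$ the pair $(v,p'_{k-1}(w))$ for every $v\in V$ and $w\in B_0(v)$. Store each $P_i$ rounded to
\[
R=\{k\theta:\theta\in\Theta\}\cup\{k\theta+\lfloor(1+1/k)^a\rfloor:\theta\in\Theta,\ 0\le a\le a^*\},
\]
where $a^*=O(k\log n)$ is chosen so that $(1+1/k)^{a^*}$ exceeds the diameter.

\subsection{Estimating the Distance}

A query collects the following estimates, in $O(k)$ time.
\begin{enumerate}
\item For each $i\le k-2$ with $p'_i(s)\in B'_i(t)$, take $h'_i(s)+\dist(p'_i(s),t)$.
\item Query the oracle of each group that contains both $s$ and $t$.
\item For each $i\le k-1$, look up $(p_i(s),p'_{k-1-i}(t))$ in the table of $P_i$.
\item Repeat steps 1 and 3 with $s$ and $t$ exchanged.
\end{enumerate}

\begin{lemma}
Some estimate is at most $(2k-1)d$.
\end{lemma}
\begin{proof}
If the pair has level $i\le k-2$ in the second hierarchy, then Claim \ref{cl:tz} shows that a small bunch gives an estimate of at most $(2i+1)d$. So assume that this level is $k-1$. Then $h'_j(s),h'_j(t)\le jd$ for all $j\le k-1$.

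Let $\theta$ be the largest element of $\Theta$ with $\theta\le d$. If both endpoints have a critical value in $(\theta,d]$, they share a group and step 2 succeeds. Otherwise some endpoint $z$ has no such value. Since $d$ is an integer,
\begin{equation}\label{eq:old}
h_j(z)\le jd\ \Rightarrow\ h_j(z)\le j\theta,\qquad h'_j(z)\le jd\ \Rightarrow\ h'_j(z)\le j\theta.
\end{equation}

Let $i$ be the level of the pair in the first hierarchy, and let $j=k-1-i$. We claim that the endpoints can be named so that $(w,y)=(p_i(s),p'_j(t))$ is in $P_i$ and
\begin{equation}\label{eq:slack}
h_i(s)+h'_j(t)\le(k-1)d-(d-\theta).
\end{equation}
Under either naming, $h_i(s)\le id$ and $h'_j(t)\le jd$.
\begin{itemize}
\item If $0<i<k-1$, name the endpoints so that $p_i(s)\in B_i(t)$. Both $i$ and $j$ are positive, so (\ref{eq:old}) gives (\ref{eq:slack}) whichever endpoint is $z$.
\item If $i=k-1$, both namings give a pair of $P_i$, as $B_{k-1}(v)=A_{k-1}$ for all $v$. Take $s=z$.
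\item If $i=0$, both namings give a pair of $P_0$, because of the added pairs. Take $t=z$.
\end{itemize}
In the last two cases the left side of (\ref{eq:slack}) is at most $(k-1)\theta$, which proves the claim.

Let $x=\dist(w,y)-k\theta$. By (\ref{eq:slack}) and the triangle inequality, $x\le(k-1)(d-\theta)$. If $x\le0$, then $R(w,y)\le k\theta\le kd$. Otherwise take the least $a\ge0$ with $(1+1/k)^a\ge x$. As $x$ is a positive integer,
\[
x\le\lfloor(1+1/k)^a\rfloor\le(1+1/k)(k-1)(d-\theta)\le k(d-\theta),
\]
and again $R(w,y)\le kd$. The estimate from $(w,y)$ is therefore at most $(k-1)d+kd$.
\end{proof}

\subsection{Space}

The pivots and the small bunches take $O(k\mu n)$ words, which is $O(k\lambda n)$ bits. The groups have total size at most $2kn$, and $L^{1/k}\le\mu$. So their oracles take $O(k^2\mu n)$ words, which is $O(k^2\lambda n)$ bits.

We have $|\Theta|=O(k\log^kn)$ and $|R|=O(k^2\log^{k+1}n)=n^{o(1)}$. Thus $R$ can be stored explicitly, and $\log|R|=O(k\log\log n)$. By (\ref{eq:size}), $\sum_i|P_i|=O(k\lambda n)$ and
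\[
|A_i||A'_{k-1-i}|\le\frac{9k^2n^2}{\lambda^i\mu^{k-1-i}}\le9k^2\lambda n\log^{k-1}n.
\]
Apply Lemma \ref{lem:table} to $P_i$ with $E=|P_i|+\lambda n$. Together the tables take $O(k^2\lambda n\log\log n)$ bits. This proves Theorem \ref{thm:w}.

\section{Oracle with Query Time Independent of $k$}

We now prove Theorem \ref{thm:c}. For $k\le4$ it follows from \cite{C14}, so let $k\ge5$. We first show that an oracle with parameter $k+1$ already achieves stretch $2k-1$, except in one narrow range of distances at each node. We then handle that range.

\subsection{Narrowing the Range of Distances}

Let $\mu=n^{1/(k+1)}$. Build a hierarchy on $V$ with rate $\mu$ and height $k$. Store its pivots and all bunches $B_0,\dots,B_k$ with exact distances. Also store the stretch $2k+1$ oracle of \cite{C14}. This takes $O(k\mu n)$ words. By the bound on $k$,
\[
\lambda/\mu=n^{1/(k(k+1))}\ge(\log n)^{k/(k+1)}\ge k^{2k/(k+1)}=\Omega(k^2),
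\]
so it takes $O(\lambda n/k)$ words. The next lemma follows \cite{WN,C14}: a rough estimate selects an index, and two consecutive levels are tested.

\begin{lemma}\label{lem:narrow}
With $O(kn)$ more words, we can find in $O(1)$ time an estimate that is at most $(2k-1)d$, unless both $v\in\{s,t\}$ satisfy
\begin{equation}\label{eq:hard}
h_j(v)\le(j+1)d\ \text{ for all }j\le k-2,\qquad h_{k-2}(v)>(k-3)d.
\end{equation}
\end{lemma}
\begin{proof}
To \emph{test index $i$}, check whether $p_i(s)\in B_i(t)$, and if not, whether $p_{i+1}(t)\in B_{i+1}(s)$. By Claim \ref{cl:tz}, a success gives an estimate of at most $2h_i(s)+3d$, and a failure implies $h_{i+2}(s)\le h_i(s)+2d$.

Let $\tilde d$ be the answer of the stretch $2k+1$ oracle, and let $r=\tilde d/(2k-1)$. If $r\le d$, then $\tilde d$ is good enough, so assume $r>d$. From $\tilde d\le(2k+1)d$ we get $jr\le(j+1)d$ for $j\le k-1$.

Find the least $j\in\{1,\dots,k-2\}$ with $h_j(s)>jr$, if there is one. This is a successor query for $\tilde d$ among the prefix maxima of the numbers $\lceil(2k-1)h_j(s)/j\rceil$, so it takes $O(1)$ time. If $j=1$, then $t\in B_0(s)$ and we obtain $d$. If $j\ge2$, then $h_{j-2}(s)\le(j-2)r$ and $h_j(s)>h_{j-2}(s)+2d$. The test of index $j-2$ then succeeds, with an estimate of at most $2(j-1)d+3d\le(2k-1)d$.

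If there is no such $j$, then $s$ satisfies the first condition in (\ref{eq:hard}). Test index $k-2$, and also take the estimate through $p_k(s)$. Suppose that $h_{k-2}(s)\le(k-3)d$. A successful test gives at most $(2k-3)d$. After a failed test, $h_k(s)\le(k-1)d$, so $p_k(s)$ gives at most $(2k-1)d$. Finally, repeat everything with $s$ and $t$ exchanged.
\end{proof}

Call the numbers $(1+1/k)^a$, for integers $a\ge0$, \emph{scales}. For a scale $r$ let
\[
H_r=\Big\{v:\ h_j(v)\le(j+1)r\text{ for all }j\le k-2,\ \ h_{k-2}(v)>\frac{(k-3)r}{1+1/k}\Big\}.
\]
The two bounds on $h_{k-2}(v)$ have ratio $1+O(1/k)$. Hence each node is in $O(1)$ sets $H_r$, and a query can try all sets that contain both endpoints.

If both endpoints satisfy (\ref{eq:hard}), they are in $H_r$ for the least scale $r\ge d$. For this scale, $(2k-3)r\le(2k-3)(1+1/k)d\le(2k-1)d$. Theorem \ref{thm:c} therefore follows from the next lemma.

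\subsection{Estimating the Distance at One Scale}

\begin{lemma}
There is a structure of $O(\lambda|H_r|/k)$ words that, given $s,t\in H_r$, returns in $O(1)$ time a value that is at least $d$. If $d\le r$, the value is at most $\max\{(2k-1)d,(2k-3)r\}$.
\end{lemma}
\begin{proof}
For any $Z\subseteq H_r$ we declare at least half of its nodes \emph{good}. We then handle all pairs in $Z$ that have a good endpoint, using $O(\lambda|Z|/k)$ words. Start with $Z=H_r$ and repeat on the nodes that are not good. The sizes form a geometric series. Each node records the round in which it is good, and a query goes to the earlier of the two rounds.

\emph{Long distances.} Let $Q=(2\lambda)^{k-1}$. For $v\in Z$, let $D(v)$ be the least radius with $|\Ball(v,D(v))\cap Z|>Q$. If $|Z|\le Q$, put $D(v)=\infty$ and $A=\emptyset$, and call all nodes good. Otherwise, $\lceil|Z|/Q\rceil$ random nodes of $Z$ miss a given one of these balls with probability at most $1/e$. So there is a set $A\subseteq Z$ with $|A|\le2n/Q=4\lambda/2^k$ such that $\dist(v,A)\le D(v)$ for at least half of the nodes. These are the good nodes.

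Store all distances between $A$ and $Z$, and a nearest node of $A$ for every node of $Z$. This takes $O(\lambda|Z|/k)$ words. If $s$ is good and $(k-1)d\ge D(s)$, we obtain an estimate of at most $2D(s)+d\le(2k-1)d$. Since distances are integers, it remains to handle pairs with a good endpoint $s$ and
\[
d\le\rho(s),\qquad\text{where }\rho(v)=\min\{r,(D(v)-1)/(k-1)\}.
\]

\emph{Clusters.} We grow balls in the manner of Awerbuch \cite{Aw}. Set $U=Z$. While $U$ contains a good node, choose a good $x\in U$ with the largest $\rho(x)$. Let $C_i=\Ball(x,i\rho(x))\cap U$, and take the least $i\ge0$ with $|C_{i+1}|\le2\lambda|C_i|$. We have $i\le k-2$, since otherwise $|C_{k-1}|>Q$ although $(k-1)\rho(x)<D(x)$. Form the cluster $C_i$, with center $x$, depth $i$ and list $C_{i+1}$, and remove $C_i$ from $U$. Note that $|C_i|\ge(2\lambda)^i\ge\mu^i$.

For each depth $i$, let $j=\max\{0,k-3-i\}$. Every $v\in H_r$ has $h_j(v)\le(k-2-i)r$. Let $P_i$ consist of the pairs $(x,p_j(v))$, where $x$ is a center of depth $i$ and $v$ is in its list. Each such pair is at distance at most $(i+1)r+(k-2-i)r=(k-1)r$. Store $P_i$ rounded to the single value $\lfloor(k-1)r\rfloor$. If $s$ is in a cluster with center $x$ and depth $i$, the query looks up $(x,p_j(t))$ in this table. It does the same with $s$ and $t$ exchanged.

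Suppose that $s$ is good and $d\le\rho(s)$. Consider the first cluster that contains $s$ or $t$, with center $x$ and depth $i$. Both endpoints were in $U$ when it was formed, so $\rho(x)\ge\rho(s)\ge d$. The other endpoint is therefore in its list. The lookup succeeds and gives at most $ir+(k-1)r+(k-2-i)r=(2k-3)r$.

\emph{Space.} Let $N_i$ be the number of nodes in clusters of depth $i$. Then $|P_i|\le2\lambda N_i$, and there are at most $N_i/\mu^i$ centers of depth $i$. Since $i+j\ge k-3$, the universe of $P_i$ has size at most $3(k+1)N_in/\mu^{i+j}=O(k\mu^4N_i)$. By Lemma \ref{lem:table}, a non-empty table takes $O(\lambda N_i\log(k\mu))=O(\lambda N_i(\log n)/k)$ bits. Summing over $i$ gives $O(\lambda|Z|/k)$ words.
\end{proof}

\section{Oracle for Unweighted Graphs}

This section proves Theorem \ref{thm:u}. Constants may depend on $k$. In a connected unweighted graph, a ball of radius $\eta\le n$ has at least $\eta$ nodes. We use this to reduce an instance with $X$ possible distances to instances with $(\log X)^{O(1)}$ possible distances, at a small cost in space.

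\subsection{The Recursive Structure}

Let $f(X)=8\lceil\log X\rceil^{2k+2}$. Choose a constant $C\ge2$ such that $f(X)\le\sqrt X$ and $f(f(X))\le\log X$ for all $X>C$. Put $X_0=n$ and $X_{\ell+1}=f(X_\ell)$. Let $T$ be the first index with $X_T\le C$ or $T=2\tau$. Since $\log X_\ell$ at least halves in every step,
\begin{equation}\label{eq:seq}
\sum_{\ell<T}\frac1{\log X_\ell}=O(1),\qquad\text{and also}\qquad\log X_T=O(\log^{(\tau)}n).
\end{equation}
For $\ell<T$ let $g_\ell=\lceil\log X_\ell\rceil^2$ and $\eta_\ell=g_\ell^k$. Let $g_T=1$ and $\eta_T=0$. The numbers $\eta_\ell$ are at most $n$ and do not increase with $\ell$.

The oracle is a tree of \emph{instances}. Consider an instance at depth $\ell$, and drop the subscript $\ell$. It consists of:
\begin{itemize}
\item a non-empty set $S\subseteq V$, and a set $W$ containing all nodes within distance $\eta$ of $S$;
\item an interval $I$ of at most $X$ integers;
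\item for each $j\le k-1$, a set $A'_j$ of size $O(n^{1-j/k}X)$ and an \emph{inherited pivot} $p'_j(v)\in A'_j$ for every $v\in S$.
\end{itemize}
A pair $s,t\in S$ is \emph{active} in the instance if $d\in I$ and $\dist(v,p'_j(v))\le jd$ for both $v\in\{s,t\}$ and all $j\le k-1$. At the root, $S=W=A'_j=V$, $I=\{1,\dots,n\}$ and $p'_j(v)=v$. So every pair is active there.

\paragraph{Tables.}
Let $N=|W|$. Build a hierarchy on $S$ with height $k-1$ and rate $\max\{1,N^{1/k}/g\}$. By (\ref{eq:size}),
\begin{equation}\label{eq:inst}
|A_i|=O(N^{1-i/k}g^i),\qquad\sum_{v\in S}\sum_{i\le k-2}|B_i(v)|=O(N^{1+1/k}/g).
\end{equation}
The second bound also holds when the rate is $1$, because these bunches are then empty.

Let $M$ be a maximal subset of $S$ with pairwise distances greater than $2\eta$. Each $v\in S$ stores a node $q(v)\in M$ within distance $2\eta$. If $\ell<T$, the balls of radius $\eta$ around $M$ are disjoint subsets of $W$, so $|M|\le N/g^k$. If $\ell=T$, this bound is trivial.

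Store the following sets, rounded to $R=\{kr:r\in I\}$:
\[
P_i=\{(w,p'_{k-1-i}(v)):v\in S,\ w\in B_i(v)\}\quad(i\le k-2),\qquad P_{k-1}=A_{k-1}\times M.
\]
The set $R$ is represented by the endpoints of $I$.

\paragraph{Children.}
If $\ell=T$ or $A_{k-1}=\emptyset$, the instance has no children. Otherwise define, for every $v\in V$,
\[
\rho(v)=\max_{1\le j\le k-1}\lceil h_j(v)/j\rceil.
\]
Note that $|\rho(u)-\rho(v)|\le\dist(u,v)$. Partition the integers into blocks of length $b=6\eta g$. For a block $J=[a,a+b)$ put
\begin{align*}
S_J&=\{v\in S:a-2\eta\le\rho(v)<a+b+2\eta\},\\
W_J&=\{v\in W:a-3\eta\le\rho(v)<a+b+3\eta\},\\
I_J&=[a,a+b+2\eta).
\end{align*}
Averaged over the $b$ shifts of the partition, a node of $W$ is in $1+6\eta/b$ sets $W_J$. So we can fix a shift with
\begin{equation}\label{eq:overlap}
\sum_J|W_J|\le(1+1/g)|W|.
\end{equation}
Each block with $S_J\ne\emptyset$ gives a child $(S_J,W_J,I_J)$, which inherits the sets $A_j$ and the pivots $p_j$. It is a valid instance at depth $\ell+1$. Indeed, $W_J$ contains all nodes within distance $\eta$ of $S_J$, we have $|I_J|\le8g^{k+1}=X_{\ell+1}$, and $|A_j|=O(n^{1-j/k}X_{\ell+1})$ by (\ref{eq:inst}).

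\subsection{Estimating the Distance}

A query starts at the root. In each instance it looks up $(p_i(s),p'_{k-1-i}(t))$ in $P_i$ for all $i\le k-2$, and $(p_{k-1}(s),q(t))$ in $P_{k-1}$. It repeats these lookups with $s$ and $t$ exchanged. It then moves to the child whose block $J$ contains $\rho(s)$, provided that this child exists and $t\in S_J$. Otherwise it stops.

\begin{lemma}
If a pair is active in an instance, then either a lookup there gives an estimate of at most $(2k-1)d$, or the query moves to a child in which the pair is active.
\end{lemma}
\begin{proof}
Suppose that the query looks up a pair $(w,y)\in P_i$ with $\dist(s,w)+\dist(t,y)\le(k-1)d$. Then $\dist(w,y)\le kd$, and $kd\in R$. So the pair was not dropped, and its estimate is at most $(2k-1)d$.

Let $i$ be the level of $s,t$ in the hierarchy of the instance. If $i\le k-2$, say with $p_i(s)\in B_i(t)$, then $(p_i(s),p'_{k-1-i}(t))$ is such a pair by Claim \ref{cl:tz}.

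If $i=k-1$, the claim gives $\rho(s),\rho(t)\le d$. When $d\ge\rho(s)+2\eta$, we have
\[
h_{k-1}(s)+\dist(t,q(t))\le(k-1)\rho(s)+2\eta\le(k-1)d,
\]
so $(p_{k-1}(s),q(t))$ is such a pair. This always applies at depth $T$, where $\eta=0$. The case $d\ge\rho(t)+2\eta$ is symmetric.

In the remaining case, $\rho(s)$ and $\rho(t)$ both lie in $(d-2\eta,d]$. For the block $J$ containing $\rho(s)$, it follows that $s,t\in S_J$ and $d\in I_J$. Moreover $h_j(s),h_j(t)\le jd$ for all $j$, so the pair is active in this child.
\end{proof}

Since the tree is finite, the stretch is at most $2k-1$.

\subsection{Query Time and Space}

Each instance keeps a dictionary with an $O(1)$-word record for every node of $S$. A query spends $O(1)$ time at each of at most $T+1=O(\tau)$ depths. By (\ref{eq:seq}) and (\ref{eq:overlap}), the sets $W$ at any one depth have total size at most $n\prod_{\ell<T}(1+1/g_\ell)=O(n)$. As $T=O(\log^*n)$, the records and the additive terms of Lemma \ref{lem:table} take $O(n\log^*n)$ words, which is $O(\lambda n)$ bits.

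Consider one instance. By (\ref{eq:inst}) and $|M|\le N/g^k$, each of its tables has at most $E$ pairs, for some $E=\Theta(N^{1+1/k}/g)$. The set $P_{k-1}$ is its whole universe. For $i\le k-2$, the universe of $P_i$ has size
\[
O\big(N^{1-i/k}g^i\cdot n^{1-(k-1-i)/k}X\big)=O(n^{1+1/k}g^kX).
\]
By Lemma \ref{lem:table}, the tables take
\[
O\Big(\frac{N^{1+1/k}}g\Big(\log X+\log\frac nN\Big)\Big)=O\Big(\frac{\lambda N\log X}g\Big)
\]
bits, where we used $(N/n)^{1/k}\log(n/N)=O(1)$. Thus depth $\ell<T$ takes $O(\lambda n/\log X_\ell)$ bits and depth $T$ takes $O(\lambda n\log X_T)$ bits. By (\ref{eq:seq}), the total is $O(\lambda n\log^{(\tau)}n)$. This proves Theorem \ref{thm:u}.

\section{Lower Bound for Stretch 3}

We prove Theorem \ref{thm:l}. We start from a graph of large girth, as in \cite{TZ}, and replace each node by several copies, as in the lower bounds for fault tolerant spanners \cite{BDPW}. For each original edge, the oracle will have to remember either a weight or a set of edges.

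\paragraph{The graphs.}
Let $c=\lfloor\sqrt{\log\log n-2}\rfloor$, $L=2^{c^2}$ and $W=4^L$. Then $L\le(\log n)/4$, so $W\le\sqrt n$. Let $H$ be a bipartite graph without $4$-cycles that has at most $(n-1)/c$ nodes and $m=\Omega((n/c)^{3/2})$ edges. The incidence graph of a projective plane of suitable order will do.

Replace each node $x$ of $H$ by a set $V_x$ of $c$ nodes. A \emph{configuration} chooses, for every edge $xy$ of $H$, an index $i\in\{1,\dots,L\}$ and a set $F\subseteq V_x\times V_y$. The pairs in $F$ become edges of weight $W+4^i$. Add isolated nodes until there are $n-1$ nodes, and join a last node to all others by edges of weight $2W$. There are $L^{2m}$ configurations, and all weights are at most $n$.

\begin{claim}\label{cl:lb}
Let $(i,F)$ be chosen for $xy$, and let $(s,t)\in V_x\times V_y$. The answer of a stretch $3$ oracle is at most $3W+3\cdot4^i$ if $(s,t)\in F$, and at least $3W+4^i$ otherwise.
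\end{claim}
\begin{proof}
In the first case $d\le W+4^i$. In the second case, consider any path from $s$ to $t$. If it uses the last node or has at least five edges, its length is at least $4W\ge3W+4^i$. Otherwise it has exactly three edges, because $H$ is bipartite. It projects to a walk of three edges from $x$ to $y$ in $H$. This walk uses $xy$, since $H$ has no $4$-cycle. So the path has length at least $3W+4^i$.
\end{proof}

\paragraph{Counting.}
Fix the memory contents of the oracle, and hence all of its answers. Fix an edge $xy$. Let $a_i$ be the number of pairs in $V_x\times V_y$ whose answer lies in $[3W+4^i,\,3W+3\cdot4^i]$. These intervals are disjoint, so $\sum_ia_i\le c^2$. Given $i$, Claim \ref{cl:lb} determines membership in $F$ for all but $a_i$ pairs. The number of choices $(i,F)$ consistent with the answers is therefore at most
\[
\sum_{i=1}^L2^{a_i}=L+\sum_{i=1}^L(2^{a_i}-1)\le L+2^{c^2}-1<2L.
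\]
So one memory state serves at most $(2L)^m$ configurations, and at least $(L/2)^m$ states are needed. Some state has at least
\[
m(c^2-1)-1=\Omega(n^{3/2}c^{1/2})=\Omega\big(n^{3/2}(\log\log n)^{1/4}\big)
\]
bits. This proves Theorem \ref{thm:l}.

\end{document}
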